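\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tg}{\tilde g}
\renewcommand{\phi}{\varphi}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem*{thm*}{Theorem}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}

\title{A short proof of Mazet's halfspace theorem for constant mean
curvature surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Mazet's halfspace theorem for constant mean
curvature surfaces on one side of a parabolic surface $\Sigma_0$. We
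integrate by parts over the portion of the given surface that is visible from
$\Sigma_0$. No stable surface or barrier is constructed and no curvature
estimate is needed. As a by-product, the ambient space is no longer required
to have bounded geometry.
\end{abstract}

\section{Introduction}

Let $\Sigma_0$ be a surface of constant mean curvature $H_0$ in a Riemannian
$3$-manifold. Which properly immersed surfaces with the same mean curvature
can stay on one side of it? When $\Sigma_0$ is a plane of $\R^3$, the
halfspace theorem of D.~Hoffman and W.~Meeks \cite{HoMe} allows only the
parallel planes. Analogous answers were later found in $\mathbb H^3$
\cite{RoRo}, in $\mathbb H^2\times\R$ \cite{HaRoSp}, and in $\mathrm{Nil}_3$
and $\mathrm{Sol}_3$ \cite{DaHa,DaMeRo}. L.~Mazet \cite{Maz} showed that they
are instances of one result, which reads roughly as follows (the exact
statement is Theorem~\ref{main}).

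\begin{thm*}
Suppose that $\Sigma_0$ is parabolic and that its equidistant surfaces have
uniformly bounded second fundamental form. Let $S$ be a connected, properly
immersed surface of constant mean curvature $H_0$. Then $S$ is an equidistant
surface in each of the following cases.
\begin{enumerate}
\item $S$ is well oriented and lies on the non mean convex side, where the
equidistant surfaces have mean curvature at most $H_0$.
\item $S$ lies on the mean convex side, where the equidistant surfaces have
mean curvature at least $H_0$.
\end{enumerate}
\end{thm*}

The difficulty is that parabolicity is assumed for $\Sigma_0$, whereas $S$ may
fold and cover $\Sigma_0$ an unbounded number of times. Mazet first replaces
$S$ by a stable surface. This takes several families of barriers, a
minimization among currents, regularity theory and a passage to the limit.
Curvature estimates then show that the new surface has bounded slope near its
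lowest level, and he concludes by a cut-off argument on its lower envelope.

Other methods are available in particular ambient spaces. Minimal
hypersurfaces in a product $\Sigma\times\R$, with $\Sigma$ parabolic, have
been treated by constructing auxiliary minimal graphs. This was done by
H.~Rosenberg, F.~Schulze and J.~Spruck \cite{RoScSp} when $\Sigma$ has bounded
curvature, and by G.~Colombo, M.~Magliaro, L.~Mari and M.~Rigoli \cite{CMMR}
under a lower Ricci bound. Q.~Ding \cite{Din} removed the curvature assumption
by working with solutions of bounded variation. In Euclidean space,
T.~Colding and W.~Minicozzi \cite{CoMi} recently deduced the Hoffman--Meeks
theorem from a differential inequality for the distance to $S$; see
\cite{BeJoPe} for related results on surfaces of bounded curvature. None of
these results covers the general statement above.

Here we work directly on $S$, with no control of its slope. We integrate over
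the points of $S$ that are hit first by the geodesics normal to $\Sigma_0$.
This set covers $\Sigma_0$ only once, but it may be very irregular. The new
point (Proposition~\ref{stokes}) is that it nevertheless satisfies the half of
the Stokes formula that the cut-off argument needs. To prove this, we raise
small balls of a conformal metric until they touch $S$ and apply the area
formula to the contact points.

Combining a contact argument with the area formula is the idea of the
Alexandrov--Bakelman--Pucci method, in the form given by X.~Cabr\'e \cite{Cab}
and O.~Savin \cite{Sav}, and of the Heintze--Karcher inequality \cite{HeKa};
see also \cite{Bre,San}. The computation of Lemma~\ref{laplace}, the lower
envelope capped by an equidistant surface and the cut-off argument are adapted
from \cite{Maz}. No result of that paper is used.

Section~\ref{prelim} recalls two classical facts and Section~\ref{half} fixes
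the setting. The Stokes inequality is proved in Section~\ref{visible} and the
halfspace theorem in Section~\ref{secmain}. Section~\ref{examples} gives two
examples.

\section{Preliminaries}\label{prelim}

Throughout, $(\Sigma,\dd\sigma_0^2)$ is a connected oriented Riemannian
surface without boundary, with area form $\dd v_0$. The subscript $0$ refers
to this metric. Besides Sard's theorem and the strong maximum principle for
subharmonic functions, we use the following two facts.

\subsection{Parabolic manifolds}

The surface $\Sigma$ is \emph{parabolic} when it carries no nonconstant
bounded superharmonic function. In that case compact sets have zero capacity
\cite[Theorem~5.1]{Gri}: for every compact $E\subset\Sigma$,
\begin{equation}\label{cap}
\inf\Big\{\int_\Sigma|\nabla\phi|_0^2\,\dd v_0\ :\
\phi\in C_c^\infty(\Sigma),\ \phi=1\text{ on }E\Big\}=0 .
\end{equation}

\subsection{The area formula}

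Let $T$ be a smooth map from a surface to $\Sigma$, let $W$ be a Borel subset
of its domain and let $h\ge0$ be continuous on $\Sigma$. The area formula
\cite[3.2.5]{Fed} gives
\begin{equation}\label{area}
\int_W|T^*(h\,\dd v_0)|\ \ge\ \int_{T(W)}h\,\dd v_0 ,
\end{equation}
with equality if $T$ is injective on $W$.

\section{Half neighborhoods}\label{half}

\begin{defn}
A \emph{half neighborhood} of $\Sigma$ is $M=\Sigma\times[0,\eps]$ with a
smooth metric $g=\dd\sigma_t^2+\dd t^2$. It has \emph{bounded leaves} if, for
some constant $C$, the principal curvatures of all the surfaces
$\Sigma_t=\Sigma\times\{t\}$ lie in $[-C,C]$.
\end{defn}

The coordinate $t$ is the distance to $\Sigma_0$. We call it the height, and
we call $\xi=\nabla t=\partial_t$ the upward vertical direction. Functions on
$\Sigma$ are regarded as functions on $M$ through the projection
$\pi:M\to\Sigma$. We write $J\,\dd v_0$ for the area form of $\Sigma_t$.

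The Hessian $A=\nabla^2t=\frac12\mathcal L_\xi g$ satisfies $A(\xi,\cdot)=0$
and restricts to the second fundamental form of $\Sigma_t$. So, when the
leaves are bounded,
\begin{equation}\label{hess}
|A(X,X)|\le C\big(|X|^2-\la X,\xi\ra^2\big),\qquad |\Delta t|\le2C .
\end{equation}
Integrating $\partial_t\log J=\Delta t$ and $\partial_t\,\dd\sigma_t^2=2A$, we
get, for smooth $\phi$ on $\Sigma$,
\begin{equation}\label{compare}
J\le e^{2Ct},\qquad |\nabla\phi|^2\le e^{2Ct}|\nabla\phi|_0^2 .
\end{equation}

\begin{defn}
An \emph{admissible surface} is a nonempty smooth surface $S$, properly
immersed in $M$ and disjoint from $\Sigma_0$, whose boundary, if any, lies in
$\Sigma_\eps$. A point $p\in S$ is \emph{visible} if $\xi$ is not tangent to
$S$ at $p$ and no point of $S$ lies strictly below $p$ on the same vertical
segment.
\end{defn}

We denote by $\nabla^S$, $\Div_S$ and $\Delta_S$ the operators of the metric
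induced by $g$ on $S$. On the open set where $\xi$ is not tangent to $S$, let
$N$ be the downward unit normal and define $\theta\in[0,\pi/2)$ by
$\la N,\xi\ra=-\cos\theta$. On this set $\pi$ is a local diffeomorphism with
Jacobian $J^{-1}\cos\theta$, and
\begin{equation}\label{grad}
\nabla^St=\xi+\cos\theta\,N,\qquad|\nabla^St|=\sin\theta .
\end{equation}

Suppose that $S$ has constant mean curvature $H_0\ge0$, with mean curvature
vector $H_0n$, $|n|=1$. Let $D$ be the component of $M\setminus S$ containing
$\Sigma_0$. Following \cite{Maz}, $S$ is \emph{well oriented} if $H_0=0$, or if
$n$ points into $D$ at every $p\in S$ lying on $\partial D$. The latter means
that the points of $D$ near $p$ are on the side indicated by $n$ of a small
disk of $S$ around $p$.

\section{A Stokes inequality on the visible part}\label{visible}

In this section $M$ has bounded leaves. We fix $a\in(0,\eps)$ and an
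admissible surface $S$, possibly disconnected, which meets every segment
$\{x\}\times[0,a]$. Its mean curvature plays no role.

By properness, the function $v(x)=\min\{t:(x,t)\in S\}\le a$ is lower
semicontinuous, so the visible points form a Borel set. Several sheets of $S$
may pass through $(x,v(x))$, and we keep only one. To do so, cover the visible
points by open sets $U_1,U_2,\dots$ of $S$ on which $\pi$ is an embedding, and
keep above each $x$ the visible point in the first $U_i$ that has one. This
defines a Borel set $V\subset S$ on which $\pi$ is injective. The set $\pi(V)$
contains all regular values of $\pi|_S$, so it has full measure by Sard's
theorem. Hence, for continuous $h\ge0$ on $\Sigma$,
\begin{equation}\label{once}
\int_Vh\,\frac{\cos\theta}{J}=\int_\Sigma h\,\dd v_0 .
\end{equation}

\begin{prop}\label{stokes}
If $K>3C$ and $\psi\in C_c^\infty(\Sigma)$ is nonnegative, then
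$$
\int_V\Div_S\big(\psi\,e^{-Kt}\,\nabla^St\big)\ \ge\ 0 .
$$
\end{prop}

The proof occupies the next two subsections. We push $V$ a little along its
normal, observe that it still covers the support of $\psi$, and differentiate
the projected area.

\subsection{A covering property}

Put $\rho=Je^{-Kt}$ and $\tg=\rho^{-2}g$. By \eqref{hess},
$$
\mathcal L_\xi\tg=2\rho^{-2}\big(A+(K-\Delta t)g\big)\ge2(K-3C)\,\tg>0 .
$$
This has two consequences.
\begin{itemize}
\item[(a)] Downward translations $(x,t)\mapsto(x,t-\tau)$ do not increase
$\tg$-lengths.
\item[(b)] Along a nonconstant $\tg$-geodesic $\gamma$, the function
$\tg(\gamma',\xi)$ is strictly increasing, since its derivative is
$\frac12\mathcal L_\xi\tg(\gamma',\gamma')$.
\end{itemize}

Let $Q\subset\Sigma$ be a compact neighborhood of $\supp\psi$ and let
$W=V\cap\pi^{-1}(Q)$. By properness, $W$ lies in a compact part of $S$ which
is disjoint from $\partial M$. So, for small $s$, we can define near $W$
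$$
F_s(p)=\widetilde{\exp}_p\big(s\rho N(p)\big),
$$
where $\widetilde{\exp}$ is the exponential map of $\tg$. Note that $\rho N$ is
a unit normal for $\tg$.

\begin{claim}\label{cover}
For all small $s>0$, we have $\supp\psi\subset\pi(F_s(W))$.
\end{claim}

\begin{proof}
Lengths and distances are those of $\tg$. We take $s$ smaller than the
distance from $\supp\psi\times[0,a]$ to the complement of $Q\times[0,\eps)$,
and smaller than the distance from the compact set $S\cap\pi^{-1}(Q)$ to
$\Sigma_0$.

Given $z\in\supp\psi$, let $q$ be the lowest point of $\{z\}\times[0,a]$ at
distance at most $s$ from $S$. By the choice of $s$, we have $q\notin\Sigma_0$,
so this distance is exactly $s$. It is realized by a unit speed curve
$\gamma:[0,s]\to Q\times(0,\eps)$ from a point $p$ of $S$ to $q$. This curve
is a geodesic, orthogonal to every sheet of $S$ through $p$.

No point of $S$ lies vertically below $p$. Otherwise, translate $\gamma$
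downward so that it starts at such a point. By (a) and the choice of $s$, the
translated curve never reaches $\Sigma_0$ and has length at most $s$. It ends
vertically below $q$, which contradicts the definition of $q$.

Next, $\tg(\gamma'(s),\xi)\le0$. Otherwise, by the first variation of length,
moving the endpoint $q$ downward would shorten $\gamma$, and we would have the
same contradiction. By (b), it follows that $\tg(\gamma'(0),\xi)<0$.

Thus $p$ is visible on every sheet through it, and $\gamma'(0)=\rho N$. Taking
$p$ on the sheet kept in $V$, we get $p\in W$ and $q=F_s(p)$.
\end{proof}

\subsection{Variation of the projected area}

Let $\Omega=J\,\dd t\wedge\dd v_0$ be the volume form of $g$, so that
$\alpha=\iota_{-N}\Omega$ is the area form of $S$. Consider the closed
$2$-form
$$
\omega=\pi^*(\psi\,\dd v_0)=\iota_Y\Omega,\qquad Y=\frac{\psi}{J}\,\xi,
$$
and write $F_s^*\omega=j_s\,\alpha$. Then $j_0=\psi J^{-1}\cos\theta$. By
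\eqref{area}, Claim~\ref{cover} and \eqref{once}, for small $s>0$,
\begin{equation}\label{grow}
\int_W|j_s|\ \ge\ \int_\Sigma\psi\,\dd v_0\ =\ \int_Wj_0 .
\end{equation}

The part of $\rho Y$ tangent to $S$ is $X=\psi e^{-Kt}\nabla^St$. Therefore,
on $S$, we have
$\iota_{\rho N}\omega=\iota_{\rho Y}\iota_{-N}\Omega=\iota_X\alpha$. Since
$\dd\omega=0$, Cartan's formula gives
$$
\frac{\dd}{\dd s}\Big|_{s=0}F_s^*\omega=\dd(\iota_X\alpha),
\qquad\text{that is,}\qquad
\frac{\dd}{\dd s}\Big|_{s=0}j_s=\Div_SX .
$$
It follows that $(|j_s|-j_0)/s\to\Div_SX$ at each point of $W$ as
$s\downarrow0$. Indeed, where $\psi>0$ we have $j_0>0$. Where $\psi=0$ we also
have $\dd\psi=0$, so both $j_0$ and $\Div_SX$ vanish.

These quotients are uniformly bounded, because $j_s(p)$ is a smooth function
of $s$ and of the point $(p,N(p))$ of the unit normal bundle of $S$, and this
point stays in a compact set for $p\in W$. As $W$ has finite area,
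\eqref{grow} and dominated convergence give $\int_W\Div_SX\ge0$. Since
$\Div_SX=0$ on $V\setminus W$, Proposition~\ref{stokes} is proved.\qed

\section{The halfspace theorem}\label{secmain}

Let $S$ be an admissible surface of constant mean curvature $H_0\ge0$. We
consider two situations:
\begin{itemize}
\item[(I)] $\Delta t\le2H_0$ on $M$, and $S$ is well oriented;
\item[(II)] $\Delta t\le-2H_0$ on $M$.
\end{itemize}
The mean curvature of $\Sigma_t$ with respect to $-\xi$ is $\frac12\Delta t$.
So, in the terminology of \cite{Maz}, (I) is the outside half neighborhood
$M_+(\eps)$ with the hypothesis $H\le H_0$. After changing $t$ into $-t$, (II)
is the inside half neighborhood $M_-(\eps)$ with the hypothesis $H\ge H_0$.

\subsection{The Laplacian of the height}

\begin{lem}\label{laplace}
If $M$ has bounded leaves and \textup{(I)} or \textup{(II)} holds, then
\begin{equation}\label{super}
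\Delta_St\le(2H_0+C)\,|\nabla^St|^2
\end{equation}
in a neighborhood of every visible point of $S$.
\end{lem}

\begin{proof}
Near a visible point $p$, \eqref{hess} gives
$$
\Delta_St=\Delta t-A(n,n)+2H_0\la n,\xi\ra
\le\Delta t+2H_0\la n,\xi\ra+C\sin^2\theta .
$$
In case (II), or if $H_0=0$, the right-hand side is at most $C\sin^2\theta$.
In case (I) with $H_0>0$, the vertical segment below $p$ lies in $D$ and is
transverse to $S$ at $p$. As $S$ is well oriented, $n=N$ at $p$, and hence
near $p$. There we have
$\Delta t+2H_0\la n,\xi\ra\le2H_0(1-\cos\theta)\le2H_0\sin^2\theta$.
\end{proof}

\subsection{Statement and proof}

\begin{thm}\label{main}
Let $\Sigma$ be parabolic and let $M$ be a half neighborhood of $\Sigma$ with
bounded leaves. Let $S$ be an admissible surface of constant mean curvature
$H_0\ge0$, and assume \textup{(I)} or \textup{(II)}. Then the distance $t$ to
$\Sigma_0$ attains its infimum on $S$, and it is constant on each component
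where the infimum is attained. In particular, if $S$ is connected, $t$ is
constant on $S$.
\end{thm}

\begin{proof}
Let $\mu=\inf_St$. If $\mu=\eps$ there is nothing to prove. Otherwise, let
$a\in(\mu,\eps)$ be a regular value of $t|_S$ and put $K=4C+2H_0+1$.

\medskip
\emph{Step 1: the visible part is almost everywhere horizontal.}
We apply Section~\ref{visible} to the admissible surface $S\sqcup\Sigma_a$
(disjoint union), and let $V$ be the corresponding set. Inequality
\eqref{super} holds on $V$: on $S$ this is Lemma~\ref{laplace}, and on
$\Sigma_a$ both sides vanish.

Let $\phi\in C_c^\infty(\Sigma)$. Since $\nabla\phi$ is orthogonal to $\xi$,
\eqref{grad} gives
$|\la\nabla\phi,\nabla^St\ra|\le|\nabla\phi|\cos\theta\sin\theta$. So, on $V$,
\begin{align*}
e^{Kt}\Div_S\big(\phi^2e^{-Kt}\nabla^St\big)
&=\phi^2\big(\Delta_St-K\sin^2\theta\big)+2\phi\la\nabla\phi,\nabla^St\ra\\
&\le-\phi^2\sin^2\theta+2|\phi|\,|\nabla\phi|\cos\theta\sin\theta\\
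&\le-\tfrac12\phi^2\sin^2\theta+2|\nabla\phi|^2\cos^2\theta .
\end{align*}
Using successively Proposition~\ref{stokes} with $\psi=\phi^2$,
\eqref{compare} and \eqref{once}, we obtain
\begin{align*}
\int_Ve^{-Kt}\phi^2\sin^2\theta
&\le4\int_Ve^{-Kt}|\nabla\phi|^2\cos^2\theta\\
&\le4\int_V|\nabla\phi|_0^2\,\frac{\cos\theta}{J}
=4\int_\Sigma|\nabla\phi|_0^2\,\dd v_0 .
\end{align*}
By \eqref{cap}, $\theta=0$ almost everywhere on $V$.

\medskip
\emph{Step 2: the infimum is attained.}
Let $O\subset\Sigma$ be the projection of the set of points of $S\cap\{t<a\}$
at which $\xi$ is not tangent to $S$. The set $O$ is open. It is nonempty:
otherwise $-\xi$ would be a tangent vector field on $S\cap\{t<a\}$ and, by
properness, its integral curves would descend to $\Sigma_0$.

Let $Z$ be the set of critical points of $t|_S$ with $t<a$; clearly
$\pi(Z)\subset O$. Since $a$ is a regular value, $Z$ is closed, and so is
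$\pi(Z)$ by properness. For almost every $x\in O$, Step~1 provides a point of
$V$ above $x$ at which $\theta=0$. This point has height less than $a$,
because $x\in O$, so it belongs to $Z$. Hence the closed set $\pi(Z)$ is dense
in $O$, and $O=\pi(Z)$. As $\Sigma$ is connected, $O=\Sigma$.

Thus every vertical segment meets $S$ at a height less than $a$. By Sard's
theorem, $a$ can be taken arbitrarily close to $\mu$. By properness, every
vertical segment then meets $S$ at height $\mu$.

\medskip
\emph{Step 3: conclusion.}
A point $p\in S$ with $t(p)=\mu$ is an interior point with horizontal tangent
plane, so it is visible. By Lemma~\ref{laplace}, near $p$,
$$
\Delta_Se^{-Kt}=Ke^{-Kt}\big(K|\nabla^St|^2-\Delta_St\big)\ge0 .
$$
Since $e^{-Kt}$ is maximal at $p$, the strong maximum principle gives $t=\mu$
near $p$. So $\{t=\mu\}$ is a nonempty open and closed subset of $S$.
\end{proof}

\subsection{Remarks on the hypotheses}\label{remarks}

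Theorem~\ref{main} contains the main theorem of \cite{Maz}. There the half
neighborhood is assumed to be \emph{regular}: it has bounded leaves, the
projections $\Sigma_t\to\Sigma_0$ are uniformly quasi-isometric, and it is
geometrically bounded. We have assumed only the first condition. It implies
the second, and the third is not needed. The connectedness of $S$ is implicit
in \cite{Maz}, as the union of two parallel planes in $\R^3$ shows.

The dimension of $\Sigma$ enters only through the constants. If
$\dim\Sigma=m$, then $|\Delta t|\le mC$ and $J\le e^{mCt}$, and $2H_0$ becomes
$mH_0$ in (I), (II) and Lemma~\ref{laplace}. Proposition~\ref{stokes} holds
for $K>(m+1)C$, and the proof of Theorem~\ref{main} is unchanged with
$K=(m+2)C+mH_0+1$.

\section{Some ambient spaces}\label{examples}

To apply Theorem~\ref{main} to a connected surface without boundary in a
halfspace $\{t>0\}$, one cuts it at a regular value $\eps>\inf t$. A component
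of the truncated surface on which $t=\inf t$ is then the whole surface.

\begin{example}
Let $B$ be a $2\times2$ matrix with $\tr B=2H_0\ge0$, and give $\R^2\times\R$
the metric $|e^{tB}\dd x|^2+\dd t^2$. The horizontal planes are Euclidean,
hence parabolic. They all have the same constant principal curvatures, and
$\Delta t=2H_0$. So a connected, properly immersed surface of constant mean
curvature $H_0$ is a horizontal plane if it lies in $\{t<0\}$, or if it lies in
$\{t>0\}$ and is well oriented. As in \cite{Maz}, suitable choices of $B$ give
the halfspace theorems for planes in $\R^3$, horospheres in $\mathbb H^3$,
horocylinders in $\mathbb H^2\times\R$, and the corresponding minimal planes in
$\mathrm{Nil}_3$ and $\mathrm{Sol}_3$.
\end{example}

\begin{example}
Let $\Sigma$ be an oriented parabolic manifold of any dimension. In the
product $\Sigma\times\R$ we have $C=0$. By Subsection~\ref{remarks}, a
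connected minimal hypersurface, properly immersed in $\Sigma\times\R$ and
contained in $\{t>0\}$, is a slice, whatever the curvature of $\Sigma$. This
recovers the halfspace property of such manifolds proved in
\cite{RoScSp,CMMR,Din}.
\end{example}

\end{document}
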